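\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up without symmetry]{Finite time blow-up without symmetry for the fractional Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-supercritical fractional Hartree equation with $\frac12<s<1$ and critical index $s_c$. Guo and Zhu proved that radial, decaying data below the ground state energy and above the ground state gradient blow up in finite time. We prove this at the same threshold without any symmetry, provided that $s_c$ exceeds an explicit quantity of order $(1-s)^2$. If $s_c\le\frac12$, the result holds for all such data in $H^s$, with no decay assumption and with a bound on the life span. For larger $s_c$ we assume one spatial moment. We obtain corresponding results for the fractional Schr\"odinger equation with a power nonlinearity. The proofs rest on an inequality between momentum and group velocity, which substitutes for Galilean invariance.
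\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing fractional Hartree equation
\begin{equation}\label{eq1}
iu_t-(-\Delta)^su+(|x|^{-\gamma}*|u|^2)u=0,\qquad u(0)=u_0\in H^s(\R^N),
\end{equation}
where $N\ge2$, $\frac12<s<1$ and $2s<\gamma<\min\{N,4s\}$. Fractional dispersion comes from Laskin's quantum mechanics of L\'evy paths \cite{Laskin}. The limiting case $s=\frac12$, $\gamma=1$, $N=3$ describes boson stars \cite{FL}.

The scaling $\lambda^{(N-\gamma+2s)/2}u(\lambda^{2s}t,\lambda x)$ preserves \eqref{eq1} and the norm of $\dot H^{s_c}$, where $s_c=\frac{\gamma-2s}2\in(0,s)$. The Cauchy problem is locally well-posed in $H^s$ (see \cite{CHHO} and Section 2), and the flow conserves
\[
M[u]=\int|u|^2dx,\qquad E[u]=\frac12\|u\|_{\dot H^s}^2-\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^\gamma}dxdy .
\]
Let $Q$ be a ground state of $(-\Delta)^sQ+Q=(|x|^{-\gamma}*|Q|^2)Q$, that is, a solution which optimizes the Gagliardo--Nirenberg inequality \cite{Zhu}. Guo and Zhu \cite{GZ} showed that $Q$ separates scattering from blow-up among radial solutions. The blow-up side of their threshold is
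\begin{equation}\label{K2}
M[u_0]^{\frac{s-s_c}{s_c}}E[u_0]<M[Q]^{\frac{s-s_c}{s_c}}E[Q],\qquad
M[u_0]^{\frac{s-s_c}{s_c}}\|u_0\|_{\dot H^s}^2>M[Q]^{\frac{s-s_c}{s_c}}\|Q\|_{\dot H^s}^2 .
\end{equation}
It contains all nonzero data with $E[u_0]\le0$. They proved finite time blow-up under \eqref{K2} for radial data with additional regularity and with $|x|u_0,\ x\cdot\nabla u_0\in L^2$.

Symmetry also enters the other general blow-up criteria for these equations and for their local counterpart
\begin{equation}\label{eq2}
iu_t-(-\Delta)^su+|u|^\alpha u=0 .
\end{equation}
The results of \cite{CHKL,Zhu} on the mass-critical Hartree equation are radial. So are those of Boulenger, Himmelsbach and Lenzmann \cite{BHL} and of Nguyen and Dinh \cite{ND} on \eqref{eq2}, while \cite{GRZ} treats cylindrical symmetry. For general data, Dinh \cite{Dinh} and Feng, Chen and Liu \cite{FCL} obtained criteria which leave open unbounded growth in infinite time. Lan \cite{Lan} proved finite time blow-up near the ground state of the one-dimensional mass-critical equation, for $s$ close to $1$.

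For $s=1$ more is known. Glassey's argument \cite{Glassey} needs only finite variance. Very recently Yang \cite{Yang} and Liu and Yang \cite{LY} removed that assumption as well for \eqref{eq2} with $0<s_c\le\frac12$. Both arguments use that the mass flux is a multiple of the momentum density. This fails for $s<1$, because a wave with momentum $p$ moves with velocity $2s|p|^{2s-2}p$. A superposition of such waves can even move against its total momentum.

We ask whether \eqref{K2} nevertheless forces finite time blow-up without symmetry. Our answer involves a constant which measures the effect just described. Put
\begin{equation}\label{kappa}
r=2s,\qquad q=\frac{2s}{2s-1},\qquad \vartheta=\frac{1-s}s,\qquad
\kappa=\max_{t\ge0}\Big(\frac{\sinh \vartheta t}{\cosh t}\Big)^2 .
\end{equation}
The ratio $\kappa/\vartheta^2$ increases with $\vartheta$ and is at most $1$. Thus $\kappa=O((1-s)^2)$. For $s=\frac35,\frac23,\frac34$ one finds $\kappa=\frac14,\ \frac18,\ \frac{2\sqrt3-3}9\approx0.052$. Our main result is the following.

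\begin{theorem}\label{th1}
Let $N\ge2$, $\frac12<s<1$, $2s<\gamma<\min\{N,4s\}$ and $\sigma=\frac{\gamma}{2s}-1$. Let $u_0\in H^s$ satisfy \eqref{K2}. Then the solution of \eqref{eq1} blows up in finite time, in both time directions, in each of the following cases.
\begin{itemize}
\item[(i)] $s_c\le\frac12$ and $\sigma\ge\sqrt N\kappa+8N^2\kappa^2$. If $E[u_0]\le0$, the second condition may be replaced by $\sigma>\sqrt N\kappa$.
\item[(ii)] $\sigma>q\kappa$ and $|x|^{q/2}u_0\in L^2$.
\end{itemize}
In case {\rm(i)} the life span is at most $CM[u_0]^{s/s_c}$. Here $C$ depends only on the equation and on an upper bound, less than $1$, for the ratio of the two sides of the first inequality in \eqref{K2}.
\end{theorem}

\begin{theorem}\label{th2}
Let $N\ge1$, $\frac12<s<1$, $s_c=\frac N2-\frac{2s}\alpha\in(0,s)$ and $\sigma=\frac{N\alpha}{4s}-1$. Let $u\in C(\mathcal I;H^{2s})$ solve \eqref{eq2} on an interval $\mathcal I\ni0$. Assume \eqref{K2}, with the energy and the ground state of \eqref{eq2}. If $\alpha$ is not an even integer, assume also $E[u_0]\le0$. Then $|\mathcal I|\le CM[u_0]^{s/s_c}$ in case {\rm(i)} above, and $\mathcal I$ is bounded in case {\rm(ii)} if $q<N+4s$.
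\end{theorem}

\begin{remark}
For $N=3$ and $\gamma=2$ we have $\sigma=\vartheta$. Hence every $H^s$ solution satisfying \eqref{K2} blows up if $\frac34\le s<1$, and every nonzero $H^s$ solution with $E\le0$ blows up if $\frac35\le s<1$. Theorem \ref{th2}(i) gives the same ranges for the cubic equation in $\R^2$. It covers the quintic equation on the line with $E\le0$ for all $\frac12<s<1$. Theorem \ref{th2}(ii) covers the cubic equation in $\R^3$ in its whole energy-subcritical range $\frac34<s<1$. The strict inequalities in \eqref{K2} cannot be replaced by weak ones, because $e^{it}Q$ is global.
\end{remark}

\begin{remark}
We do not treat all parameters. Nothing is claimed for $s\le\frac12$ or for smaller $\sigma$, and Theorem \ref{th1} is empty when $s$ is very close to $\frac12$. A formal computation shows why $\kappa$ appears. A traveling wave with velocity $v$, momentum $P$ and $E\le0$ would satisfy $v\cdot P\le-r\sigma\|u\|_{\dot H^s}^2$, and Lemma \ref{lemPG} excludes this only when $\sigma>\kappa$.
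\end{remark}

For part (i) we use the multiplier of Yang's projection--averaging method \cite{Yang,LY}. Its construction, the associated maximal function and the averaging over levels are taken from those papers. When $s=1$, the time derivative of this multiplier contributes a term with a good sign. When $s<1$, that term has no sign and is as large as the kinetic energy. Our main step is to bound it by $\kappa$ times a measure of the asymmetry, in frequency, of localized pieces of $u$. We then show that pieces with large asymmetry are far from optimal in the Gagliardo--Nirenberg inequality, which lets us reach the full threshold \eqref{K2}. This uses a quantitative form of the Fourier rearrangement of \cite{LS,BLSS}. For part (ii) we replace the variance by the moment of order $q$, and show that it grows more slowly than a suitable power of the virial.

Section 2 contains the local theory and the virial identities, and Section 3 the variational estimates. In Section 4 we study the multiplier, and in Section 5 the term produced by its time derivative. The theorems are proved in Section 6.

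We end with some notation. We write $D=(-\Delta)^{1/2}$, $\rho=|u|^2$ and $\langle f,g\rangle=\int\bar fg$. The Fourier transform is unitary, and
\[
K[u]=\int|p|^r|\hat u|^2dp,\qquad K_i[u]=\int p_i^2|p|^{r-2}|\hat u|^2dp .
\]
In integrals over $(x,y)\in\R^N\times\R^N$ we write $h=x-y$ and $\delta f=f(x)-f(y)$. Thus $K[u]=\iint k|\delta u|^2$ with $k=c_{N,s}|h|^{-N-r}$. We often omit the argument $u$. Note that $1<r<2<q$ and $\frac1r+\frac1q=1$. Constants in $\lesssim$ depend only on the equation.

\section{Local theory and virial identities}

We write both equations as $iu_t=D^ru-\phi u$, with $\phi=|x|^{-\gamma}*\rho$ or $\phi=\rho^{\alpha/2}$. In the two cases put, respectively,
\[
W[u]=\frac\gamma{4s}\int\phi\rho,\quad m=2;\qquad\qquad W[u]=\frac{N\alpha}{2s(\alpha+2)}\int\phi\rho,\quad m=1+\frac\alpha2 .
\]
Then $E=\frac K2-\frac W{2(1+\sigma)}$. We call a solution \emph{regular} if it belongs to $C(\mathcal I;H^{2s})$. It then belongs to $C^1(\mathcal I;L^2)$ and conserves $M$ and $E$. We call $u\in C(\mathcal I;H^s)$ \emph{admissible} if, on each compact subinterval, it is a uniform $H^s$ limit of regular solutions.

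\begin{proposition}\label{lwp}
For $u_0\in H^s$, problem \eqref{eq1} has a maximal solution, and this solution is admissible. Its $H^s$ norm tends to infinity at any finite endpoint of its life span.
\end{proposition}

\begin{proof}
We recall the standard argument. For $2<a<\infty$ and $2\le p<\infty$ with $\frac2a\le\frac N2-\frac Np$, the Strichartz estimate with loss \cite{COX} reads
\[
\|e^{-itD^r}f\|_{L^aL^p}\lesssim\|f\|_{\dot H^{N/2-N/p-r/a}} .
\]
Let $p_0=\frac{2N}{N-\gamma}$ and take $\frac2a$ slightly below $\min\{1,\frac\gamma2\}$. For $p$ near $p_0$ the estimate applies, with Sobolev index in $(0,s)$. Let $Z=L^{p_-}\cap L^{p_+}$, with $p_-<p_0<p_+$ near $p_0$. We have $\|\phi\|_\infty\lesssim\|u\|_Z^2$ and $\|D^\beta\phi\|_{2N/\gamma}\lesssim\|D^\beta u\|_2\|u\|_{p_0}$, by the H\"older, Hardy--Littlewood--Sobolev and fractional Leibniz inequalities. Hence
\[
\|\phi u\|_{H^\beta}\lesssim\|u\|_Z^2\|u\|_{H^\beta},\qquad \beta=s,\ 2s,
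\]
and the trilinear version holds for differences. Since $a>2$, the Duhamel map is a contraction in $C_tH^s\cap L^a_tZ$ for a time depending on $\|u_0\|_{H^s}$. This gives existence, uniqueness in this class, continuous dependence and the blow-up alternative. By Gronwall's inequality $H^{2s}$ regularity persists on the whole life span, so the solution is admissible.
\end{proof}

For a real function $a$ and a real vector field $b$, define
\begin{gather*}
\mathcal J_a[u]=2\iint k\,\delta a\,\Im\big(u(x)\bar u(y)\big),\qquad \mathcal M_b[u]=\Im\int\bar u\,b\cdot\nabla u,\\
\mathcal C_b[u]=\Re\langle D^ru,\,2b\cdot\nabla u+(\dv b)u\rangle,\\
\mathcal P_b[u]=\frac\gamma2\iint\frac{\delta b\cdot h}{|h|^{\gamma+2}}\rho(x)\rho(y)\quad\text{or}\quad \mathcal P_b[u]=\frac\alpha{\alpha+2}\int(\dv b)\phi\rho .
\end{gather*}

\begin{lemma}\label{lemvir}
Let $u$ be regular. If $a$ is bounded and $au\in H^s$, then $\int a\,\partial_t\rho=\mathcal J_a[u]$. If $b\in W^{1,\infty}$, then $|\mathcal M_b|\lesssim\|b\|_{W^{1,\infty}}\|u\|_{H^{1/2}}^2$ and $\frac d{dt}\mathcal M_b=\mathcal C_b-\mathcal P_b$. If moreover $f=\dv b$ satisfies $fu\in H^s$, then
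\begin{equation}\label{Cb}
\mathcal C_b=\iint k|\delta u|^2\Big((N+r)\frac{\delta b\cdot h}{|h|^2}-\frac{f(x)+f(y)}2\Big)+\frac12\iint k\,\delta f\,\delta\rho .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int a\,\partial_t\rho=2\Im\langle au,D^ru\rangle=2\iint k\,\Im(\overline{\delta(au)}\,\delta u)=\mathcal J_a$. The bound on $\mathcal M_b$ holds because $b$ is a multiplier on $H^{1/2}$. The operator $-i(b\cdot\nabla+\frac12\dv b)$ is symmetric and maps $H^1$ to $L^2$. Hence $\frac d{dt}\mathcal M_b=\mathcal C_b-\int\phi\dv(b\rho)$, and the last integral equals $\mathcal P_b$. Finally,
\begin{align*}
2\Re\langle D^ru,b\cdot\nabla u\rangle&=\iint k\,\big(b(x)\cdot\nabla_x+b(y)\cdot\nabla_y\big)|\delta u|^2\\
&=\iint k|\delta u|^2\Big((N+r)\frac{\delta b\cdot h}{|h|^2}-f(x)-f(y)\Big)
\end{align*}
for smooth $u$ and $b$, and the outer terms agree in general by approximation. Adding $\Re\langle D^ru,fu\rangle=\iint k\,\Re(\overline{\delta u}\,\delta(fu))$ gives \eqref{Cb}.
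\end{proof}

Differentiating both expressions for $K$ under dilation of $x_i$, we get
\begin{equation}\label{Ki}
rK_i[u]=\iint k|\delta u|^2\Big((N+r)\frac{h_i^2}{|h|^2}-1\Big).
\end{equation}
Let $\Theta(t)=\min\{t^2,|t|\}$. The quantity $|\Im(u(x)\bar u(y))|$ is at most $|u(x)u(y)|$, and also at most $|u(x)u(y)|^{1/2}|\delta u|$. Hence for $A\ge0$,
\begin{equation}\label{Theta}
A\,|\Im(u(x)\bar u(y))|\le\big(\Theta(A)|u(x)u(y)|\big)^{1/2}|\delta u|+\Theta(A)|u(x)u(y)| .
\end{equation}
Since $1<r<2$, we also have
\begin{equation}\label{Theta2}
\int_0^\infty\Theta(A\ell)\,\ell^{-1-r}d\ell=CA^r .
\end{equation}

\section{Variational estimates on the invariant set}

The sharp Gagliardo--Nirenberg inequality has the form
\begin{equation}\label{GN}
W[v]\le C_*M[v]^{m-1-\sigma}K[v]^{1+\sigma}=K_*^{-\sigma}K[v]^{1+\sigma},
\end{equation}
where the equality defines $K_*=K_*(M[v])$. Put $E_*=\frac{\sigma}{2(1+\sigma)}K_*$. The ground state is an optimizer and satisfies $W[Q]=K[Q]$, so \eqref{K2} says that $E<E_*$ and $K>K_*$. For $0<\mu<1$ let
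\[
\mathcal K_\mu=\{v\in H^s\setminus\{0\}:\ E[v]<\mu E_*,\ K[v]>K_*\}.
\]
This set is open and invariant under scaling. It is invariant under the flow, because $K=K_*$ implies $E\ge E_*$. Since $W-K=\sigma K-2(1+\sigma)E$, on $\mathcal K_\mu$ we have
\begin{equation}\label{gap}
W-K\ge\sigma(1-\mu+\mu\tau)K\ge\sigma\tau K,\qquad \tau:=1-K_*/K\in(0,1).
\end{equation}

For a unit vector $e$, let $p^e=p-2(p\cdot e)e$. Define
\begin{gather*}
P[w]=\int p\,|\hat w|^2dp,\qquad G[w]=\int|p|^{r-2}p\,|\hat w|^2dp,\\
B_e[w]=\int|p\cdot e|\,|p|^{r-1}\big(|\hat w(p)|^2-|\hat w(p^e)|^2\big)_+dp .
\end{gather*}
Then $B_e\le K$ and $B_{e_i}\le(K_iK)^{1/2}$. If $w$ and $(e\cdot x)w$ are in $H^s$, Plancherel's theorem gives
\begin{equation}\label{JG}
\mathcal J_{e\cdot x}[w]=r\,e\cdot G[w].
\end{equation}

\begin{lemma}\label{lemPG}
(Momentum and velocity) Let $w_\zeta\in H^s$, $x_\zeta\ge0$ and unit vectors $e_\zeta$ depend measurably on a point $\zeta$ of a measure space. If the integrals on the right are finite, then
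\[
-\int x_\zeta\,e_\zeta\cdot P[w_\zeta]\,d\zeta\int x_\zeta^{q-1}e_\zeta\cdot G[w_\zeta]\,d\zeta\le\kappa\int x_\zeta^qM[w_\zeta]\,d\zeta\int B_{e_\zeta}[w_\zeta]\,d\zeta .
\]
In particular, $-(e\cdot P[w])(e\cdot G[w])\le\kappa M[w]B_e[w]$.
\end{lemma}

\begin{proof}
For $x,y>0$ write $x^q/y^r=e^{2t}$. Since $\frac1r-\frac1q=\vartheta$,
\begin{equation}\label{point}
|x^{q-1}y^{r-1}-xy|=\frac{|\sinh\vartheta t|}{\cosh t}(x^q+y^r)\le\sqrt\kappa\,(x^q+y^r).
\end{equation}
Consider the signed measure
\[
d\nu=\frac{p\cdot e_\zeta}{|p|}\big(|\hat w_\zeta(p)|^2-|\hat w_\zeta(p^{e_\zeta})|^2\big)_+dp\,d\zeta .
\]
A density which is even under $p\mapsto p^e$ contributes neither to $e\cdot P$ nor to $e\cdot G$. So the left side of the lemma is $A_1A_2$, where $A_1=-\int x_\zeta|p|\,d\nu$ and $A_2=\int x_\zeta^{q-1}|p|^{r-1}d\nu$. It suffices to show $A_1A_2\le\kappa\int x_\zeta^q\,d|\nu|\int|p|^rd|\nu|$. By homogeneity in $x_\zeta$ and in $|p|$ we may assume that both integrals equal $1$. Then \eqref{point} gives $|A_1+A_2|\le2\sqrt\kappa$, whence $A_1A_2\le\kappa$.
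\end{proof}

The constant $\sqrt\kappa$ in \eqref{point} is familiar from the study of the numerical index of real $L^q$ spaces \cite{MMP}.

Let $w^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\hat w|$ on each line parallel to $e$, as in \cite{BLSS}. Then $M[w^\sharp]=M[w]$.

\begin{lemma}\label{lemSt}
(Cost of asymmetry) We have $B_e[w]^2\le8K[w]\,(K[w]-K[w^\sharp])$. For \eqref{eq1}, and for \eqref{eq2} with even $\alpha$, we also have $W[w]\le W[w^\sharp]$.
\end{lemma}

\begin{proof}
Write $p=te+p'$ with $p'\perp e$. We use the layer cake formula for $|\hat w|^2$ and the Cauchy--Schwarz inequality in $p'$ and the level. This reduces the first claim to a fixed $p'$, with $|\hat w|^2$ replaced by the indicator of a set $S\subset\R$ of finite measure. For $t>0$ put $\varrho(t)=(t^2+|p'|^2)^{1/2}$, $g(t)=1_S(t)+1_S(-t)$, and
\begin{gather*}
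T(t)=\frac12\int_0^tg,\qquad H(t)=\int_0^t\varrho^r,\qquad \mathsf K(t)=\int_0^tg\varrho^r,\\
\mathsf D(t)=\mathsf K(t)-2H(T(t)),\qquad \mathsf B(t)=\int_0^t1_{\{g=1\}}\,t'\varrho(t')^{r-1}dt' .
\end{gather*}
We must show $\mathsf B^2\le8\mathsf K\mathsf D$ at $t=\infty$. Let $x=T/t\le1$. Since $\varrho^r$ is concave in $t^2$,
\[
\mathsf D'=g\big(\varrho(t)^r-\varrho(T)^r\big)\ge\tfrac r2\,g\,\varrho^{r-2}t^2(1-x^2)\ge0 .
\]
As $\varrho(xt')\ge x\varrho(t')$, it follows that $\mathsf K\ge2H(T)\ge2x^{r+1}H(t)$. Next, $t/\varrho$ is nondecreasing and $1_{\{g=1\}}\le\min\{g,2-g\}$. Therefore
\[
\mathsf B\le\frac t\varrho\min\{\mathsf K,2H(t)-\mathsf K\}\le\frac t\varrho\,\mathsf K\min\{1,x^{-r-1}-1\}\le(r+1)\frac t\varrho\,\mathsf K\,(1-x^2).
\]
In the last step we used that $x^{-r-1}-1$ is convex in $x^2$, vanishes at $x=1$, and equals $1$ where $1-x^2=1-2^{-2/(r+1)}\ge\frac1{r+1}$. Hence $(\mathsf B^2)'\le\frac{4(r+1)}r\mathsf K\mathsf D'\le8(\mathsf K\mathsf D)'$, and we integrate.

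For \eqref{eq1},
\[
W[w]\le c\iiint|\xi|^{\gamma-N}|\hat w(p+\xi)\hat w(p)\hat w(\tilde p+\xi)\hat w(\tilde p)|\,d\xi\,dp\,d\tilde p,
\]
with equality if $\hat w\ge0$. For even $\alpha$, $W[w]$ is a multiple of the squared $L^2$ norm of the $m$-fold convolution of $\hat w$. By \cite{BLL}, an integral of a product of nonnegative functions of real linear forms does not decrease when all the functions are rearranged. We apply this in the $e$-components of the variables.
\end{proof}

We call a family $(w_\zeta)$ an \emph{$\eps$-splitting} of $u$ if
\[
\int|w_\zeta|^2d\zeta=\rho,\qquad \int K[w_\zeta]\,d\zeta\le(1+\eps)K[u].
\]
Given unit vectors $e_\zeta$, we call $\int B_{e_\zeta}[w_\zeta]d\zeta$ its \emph{asymmetry}. For $J\in\{1,N\}$, we say that $(H_J)$ holds if one of the following is true:
\begin{itemize}
\item[(a)] $\sigma(1-\mu)>\sqrt J\kappa$;
\item[(b)] $\sigma\ge\sqrt J\kappa+8J^2\kappa^2$, and the equation is \eqref{eq1}, or \eqref{eq2} with even $\alpha$.
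\end{itemize}

\begin{proposition}\label{coer}
(Coercivity) Assume $(H_J)$. There are $c_0,\eps_0>0$, depending only on the equation and $\mu$, with the following property. Let $u\in\mathcal K_\mu$, and let $0\le\mathcal B\le(\sqrt J+\eps_0)K$ be at most the sum of the asymmetries of $J$ $\eps_0$-splittings of $u$. Then
\[
\kappa\mathcal B\le W-K-c_0K .
\]
\end{proposition}

\begin{proof}
In case (a) this follows from \eqref{gap}. Consider case (b), and let $(w_\zeta)$ be an $\eps_0$-splitting with $\eps_0\le1$. Put $K^\sharp=\int K[w_\zeta^\sharp]d\zeta$, where $w_\zeta$ is rearranged in the direction $e_\zeta$. The quantity $W^{1/m}$ is a norm of $\rho$. By Minkowski's inequality, Lemma \ref{lemSt}, \eqref{GN} and H\"older's inequality,
\[
W[u]^{1/m}\le\int W[w_\zeta^\sharp]^{1/m}d\zeta\le\big(K_*^{-\sigma}(K^\sharp)^{1+\sigma}\big)^{1/m}.
\]
We use \eqref{gap} and bound a weighted geometric mean below by the harmonic mean:
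\[
\frac{K^\sharp}K\ge(1-\tau)^{\frac\sigma{1+\sigma}}(1+\sigma\tau)^{\frac1{1+\sigma}}\ge1-\mathsf d(\tau),\qquad \mathsf d(\tau)=\frac{\sigma\tau^2}{1-\tau+\sigma\tau}\le1 .
\]
By Lemma \ref{lemSt} and Cauchy--Schwarz, each asymmetry is at most $(8\mathsf d(\tau)+24\eps_0)^{1/2}K$. In view of \eqref{gap} and compactness, it remains to check that
\[
\kappa\min\{\sqrt J,\ J\sqrt{8\mathsf d(\tau)}\}<\sigma(1-\mu+\mu\tau),\qquad 0\le\tau\le1 .
\]
This is clear if $\sigma\tau>\sqrt J\kappa$. Otherwise $\sigma(1-\tau)\ge8J^2\kappa^2>0$. Then $\kappa J\sqrt{8\mathsf d(\tau)}\le\sigma\tau$, which is less than the right side because $\tau<1$.
\end{proof}

\section{The adapted multiplier}

In this section and the next, $u\in H^{2s}\setminus\{0\}$, and we work in the direction $e_1$. We write $z=x_1$ and $z'=y_1$, and regard $u$ as an element of $H^1(\R;\mathcal H)$. Here $\mathcal H=L^2(\R^{N-1})$, or $\mathbb C$ if $N=1$, with norm $\|\cdot\|$. For $v\in H^1(\R;\mathcal H)$ put
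\[
j[v]=\Im\langle v,\partial_zv\rangle_{\mathcal H}\in L^1\cap L^2(\R),\qquad [v]^2=\iint\frac{\|v(z)-v(z')\|^2}{|z-z'|^{1+r}}dzdz' .
\]
Then $[v]^2\lesssim K[v]$. Let $\varphi(z)=\|u(z)\|$, and let $n=\varphi^2\in C_0\cap L^1(\R)$ be the marginal density.

We first record some estimates on intervals. Fix $\nu_0\in(\frac12,s)$ and let $S_{z,\ell}=[z-\ell,z+\ell]$. For an interval $S$ and $\nu\in\{\nu_0,s\}$ put
\[
\eta_\nu(v,S)=|S|^{2\nu-1}\iint_{S\times S}\frac{\|v(z)-v(z')\|^2}{|z-z'|^{1+2\nu}}dzdz' .
\]
This quantity is scale invariant and increases with $S$. Sobolev embedding gives $(\osc_Sv)^2\lesssim\eta_\nu(v,S)$. By Fubini's theorem,
\begin{equation}\label{eta}
\int_0^\infty\!\!\int\eta_{\nu_0}(v,S_{z,\ell})\,dz\frac{d\ell}{\ell^{1+r}}\lesssim[v]^2,\qquad \sum_S|S|^{1-r}\eta_s(v,S)\le[v]^2,
\end{equation}
where the sum runs over any disjoint family. If $\sup\|v\|\le A$, then with $\eta=\eta_\nu(v,S)$,
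\begin{equation}\label{area}
\Big|\int_Sj[v]\Big|\lesssim A\eta^{1/2}+A^{2-1/\nu}\eta^{1/(2\nu)} .
\end{equation}
To see this, take $S=(0,1)$, and let $\tilde v$ be $v$ minus its affine interpolant, extended by zero. Integration by parts gives $\int_Sj[v]=\int j[\tilde v]+O(A\eta^{1/2})$. Since $\nu>\frac12$ and $\tilde v$ vanishes at the endpoints, $\|\tilde v\|_{\dot H^\nu(\R)}^2\lesssim\eta$. Finally $|\int j[\tilde v]|\le\|\tilde v\|_{\dot H^{1/2}}^2\le\|\tilde v\|_{L^2}^{2-1/\nu}\|\tilde v\|_{\dot H^\nu}^{1/\nu}$.

We now recall the construction of \cite{Yang,LY}. Let
\[
n_\ell(z)=2\int_0^1(1-\theta)\,n(z+\theta\ell)\,d\theta,\qquad n^*=\sup_{\ell\in\R}n_\ell,\qquad \varphi^*=\sqrt{n^*}.
\]
Then $n^*\in C_0(\R)$ is positive and $n^*\ge n$. Taking $\ell$ to be twice the signed distance from $z$ to either endpoint of $S$, we see that
\begin{equation}\label{max}
\int_Sn\le2|S|\,n^*(z)\qquad\text{for every interval }S\text{ and every }z\in\bar S .
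\end{equation}
For $\lambda>0$, the set $\Omega=\Omega_\lambda=\{n^*>\lambda\}$ is open and bounded. The letter $I$ will denote its components. Let $F(z)=\int_{-\infty}^zn$, let $\Phi$ be a primitive of $z-F/\lambda$, and let $\Phi_c\in C^1$ be the convex envelope of $\Phi$. Put
\[
b_\lambda=z-\Phi_c',\qquad \Psi=\Phi-\Phi_c\ge0,\qquad\text{so that}\qquad \Psi'=b_\lambda-F/\lambda .
\]
Since $\Phi(z+\ell)-\Phi(z)-\ell\Phi'(z)=\frac{\ell^2}2(1-n_\ell(z)/\lambda)$, we have $\{\Psi>0\}=\Omega$. Thus $b_\lambda=F/\lambda$ off $\Omega$, and $\Phi_c$ is affine on each $I$. It follows that
\begin{equation}\label{blam}
\int_In=\lambda|I|,\qquad b_\lambda'=1_\Omega+\frac n\lambda1_{\Omega^c}\in[0,1],\qquad 0\le b_\lambda\le\frac M\lambda .
\end{equation}
Let $\Pi$ be the operator which replaces a function by its mean on each $I$ and leaves it unchanged off $\Omega$. Put
\[
a_\lambda(z)=\frac1\lambda\int_{-\infty}^z\Pi j[u].
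\]
We identify a function $b(z)$ with the vector field $b(x_1)e_1$.

\begin{lemma}\label{lemtime}
Let $u$ be a nonzero regular solution, and let $b_\lambda$ be constructed from $u(t)$. Then $t\mapsto\mathcal M_{b_\lambda}[u]$ is locally Lipschitz, locally uniformly in $\lambda$, and for almost every $t$,
\[
\frac d{dt}\mathcal M_{b_\lambda}[u]=\mathcal C_{b_\lambda}-\mathcal P_{b_\lambda}-\mathcal J_{a_\lambda}.
\]
\end{lemma}

\begin{proof}
We work on a compact time interval and write $b=b_\lambda$. There $F\in C^1_tL^\infty$, $n^*\in C_tC_0$ and $j[u]\in C_t(L^1\cap L^2)$. So $\Omega(t)$ stays in a bounded interval $S$. For two times, indicated by subscripts,
\[
\int(b_1-b_2)(\Psi_1'-\Psi_2')=-\int(1-b_2')\Psi_1-\int(1-b_1')\Psi_2\le0 .
\]
Hence $\|b_1-b_2\|_{L^2(S)}\le\lambda^{-1}\|F_1-F_2\|_{L^2(S)}$, while $b=F/\lambda$ off $S$. Together with Lemma \ref{lemvir}, this gives the Lipschitz property. It also shows that $b$ is differentiable in $L^2(S)$ at almost every time.

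Fix such a time. Compact subintervals of $I$ remain in $\Omega$ at nearby times, so $\partial_tb$ is constant on $I$. For $z\notin\Omega$, the function $\Psi(\cdot,z)$ has a minimum at this time. Therefore $\int_{-\infty}^z(\partial_tb-\partial_tF/\lambda)=0$ for all $z\notin\Omega$. These two facts give $\partial_tb=\lambda^{-1}\Pi\partial_tF$. Since $\partial_tF$ vanishes at $\pm\infty$, $a_\lambda$ is bounded and $a_\lambda u\in H^1$, we obtain
\[
\int\partial_tb\;j[u]=\int\partial_tF\;a_\lambda'=-\int a_\lambda\,\partial_tn=-\mathcal J_{a_\lambda}.
\]
The product rule and Lemma \ref{lemvir} finish the proof.
\end{proof}

For $0<\lambda_0<\lambda_1$ with $\mathcal L=\log(\lambda_1/\lambda_0)\ge1$, define the averaged multiplier
\begin{equation}\label{avg}
b=\frac1{\mathcal L}\int_{\lambda_0}^{\lambda_1}b_\lambda\frac{d\lambda}\lambda,\qquad f=b' .
\end{equation}
Then $0\le f\le1$, and $f=1$ on $\Omega_{\lambda_1}$.

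\begin{lemma}\label{lemkin}
(Dispersive term) For every $\eps>0$, $\ \mathcal C_b\le rK_1+(\eps+C_\eps\mathcal L^{-1})K$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We prove a fractional version of the Fisher-type bound of \cite{Yang,LY}:
\begin{equation}\label{fisher}
\int_0^\infty\!\!\int\big(\osc_{S_{z,\ell}}\varphi+\osc_{S_{z,\ell}}\varphi^*\big)^2dz\frac{d\ell}{\ell^{1+r}}\lesssim K .
\end{equation}
For $\varphi$ this follows from \eqref{eta}. Let $S=S_{z,\ell}$, $A=\sup_S\varphi^*$, and
\[
\omega=\sup_{H\ge\ell}\frac\ell H\osc_{S_{z,2H}}\varphi .
\]
If $|H|\le\ell$, Minkowski's inequality gives $\osc_S\sqrt{n_H}\le\omega$. If $|H|>\ell$ and $y\in S$, then by \eqref{max},
\[
|n_H'(y)|=\frac2{|H|}\Big|\int_0^1\big(n(y+\theta H)-n(y)\big)d\theta\Big|\lesssim\frac A{|H|}\osc_{S_{z,2|H|}}\varphi .
\]
In both cases $\osc_Sn_H\lesssim A\omega$. Hence $\osc_Sn^*\lesssim A\omega$, and so $\osc_S\varphi^*\lesssim\omega$. Now $\omega^2\le\sum_{i\ge0}4^{-i}(\osc_{S_{z,2^{i+2}\ell}}\varphi)^2$ and $\sum4^{-i}2^{ir}<\infty$. This proves \eqref{fisher}.

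\emph{Step 2.} We claim that
\[
\mathcal E:=\int_0^\infty\!\!\int(\osc_{S_{z,\ell}}f)^2\,n(z)\,dz\frac{d\ell}{\ell^{1+r}}\lesssim\mathcal L^{-2}K .
\]
By \eqref{blam}, $\mathcal Lf$ is a locally Lipschitz function of $(\varphi,\varphi^*)$. Both of its partial derivatives are at most $2/\varphi^*$ in modulus on the convex region $\varphi\le\varphi^*$. With \eqref{max} this gives
\[
(\osc_Sf)^2\,\frac1{|S|}\int_Sn\lesssim\mathcal L^{-2}(\osc_S\varphi+\osc_S\varphi^*)^2 .
\]
In $\mathcal E$, bound $(\osc_{S_{z,\ell}}f)^2$ by the mean of $(\osc_{S_{y,2\ell}}f)^2$ over $y\in S_{z,\ell}$, and integrate first in $z$. The claim then follows from \eqref{fisher}.

\emph{Step 3.} Integrating out the transverse variables, we have $\iint k\,(\osc_{[z,z']}f)^2\rho(x)\lesssim\mathcal E$. In particular $fu\in H^s$. Note that $\delta b\cdot h$ is $h_1^2$ times the mean of $f$ on $[z,z']$. Put $\mathsf m=(N+r)h_1^2/|h|^2-1$. Both $|\delta u|^2$ and $|\delta\rho|$ are at most $|\delta u|(|u(x)|+|u(y)|)$. So \eqref{Cb} and Cauchy--Schwarz give
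\[
\mathcal C_b=\iint k\,\mathsf m\,f(z)|\delta u|^2+O(\sqrt{K\mathcal E}).
\]
Let $g=(1+\frac\eps2-f)^{1/2}$. Then $|\delta g|\le C_\eps|\delta f|$, and by \eqref{Ki},
\[
0\le rK_1[gu]=\iint k\,\mathsf m\,g(z)^2|\delta u|^2+O_\eps(\sqrt{K\mathcal E}+\mathcal E).
\]
We add the last two displays and use \eqref{Ki} and Step 2.
\end{proof}

\begin{lemma}\label{lempot}
(Nonlinear term) If $s_c\le\frac12$, then $\mathcal P_{x_1e_1}-\mathcal P_b\lesssim\lambda_1^{m-1}(K+M)$.
\end{lemma}

\begin{proof}
For \eqref{eq2} we argue on slices, as in \cite{LY}. We have $f=1$ where $n>\lambda_1$. Since $(N-1)\alpha/4\le s$, we also have $\int|u(z,x')|^{\alpha+2}dx'\lesssim n(z)^{\alpha/2}\|u(z)\|_{H^s(\R^{N-1})}^2$. This gives the result.

For \eqref{eq1}, the left side is bounded by a multiple of the integral of $|h|^{-\gamma}\rho(x)\rho(y)$ over the pairs with $[z,z']\not\subset\Omega_{\lambda_1}$. Choose $\beta$ with $\gamma-1<\beta<\min\{\gamma,N-1\}$, and put $\Xi(\ell,\xi)=\ell^{-\gamma}\min\{1,(\ell|\xi|)^\beta\}$. Split $g\in\mathcal H$ at frequency $1/\ell$ and apply Hardy's inequality to the low frequencies. This gives
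\[
\sup_{y'}\int\frac{|g(x')|^2\,dx'}{(\ell^2+|x'-y'|^2)^{\gamma/2}}\lesssim\int\Xi(\ell,\xi)|\hat g(\xi)|^2d\xi .
\]
We use it with $g=u(z)$ and $\ell=|z-z'|$. For fixed $z$, the measure $n(z')1_{\{[z,z']\not\subset\Omega_{\lambda_1}\}}dz'$ gives mass at most $4\lambda_1\ell$ to $S_{z,\ell}$, by \eqref{max}. The function $\Xi$ decreases in $\ell$, and $\int_0^\infty\Xi\,d\ell=C|\xi|^{\gamma-1}$. So the integral is $\lesssim\lambda_1\|u\|_{\dot H^{(\gamma-1)/2}}^2$. This suffices, because $\gamma-1\le2s$.
\end{proof}

\section{The transport term}

It remains to bound $-\mathcal J_{a_\lambda}$. Roughly speaking, it is minus the sum over $I$ of the momentum in $I$ times the mean velocity in $I$. We show that the nonlocal errors in this description are small for most levels $\lambda$.

\begin{proposition}\label{transport}
Let $\eps>0$. For every $\lambda>0$ there are a finite $\eps$-splitting $(u_\iota)$ of $u$ and a number $R_\lambda\ge0$ such that $\sum_\iota K_1[u_\iota]\le K_1+\eps K$ and
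\[
-\mathcal J_{a_\lambda}[u]\le r\kappa\sum_\iota B_{e_1}[u_\iota]+\eps K+C_\eps R_\lambda^{1/q}K^{1/r},\qquad \int_0^\infty R_\lambda\frac{d\lambda}\lambda\le C_\eps K .
\]
\end{proposition}

\begin{proof}
In Steps 1--4 we divide $u$ by $\sqrt\lambda$, so that $\lambda=1$. Let $d(z)$ be the distance from $z$ to $\Omega^c$. Let $L$ be large; $o(1)$ denotes quantities which tend to zero as $L\to\infty$, uniformly in $u$. For a symmetric set $\Sigma$ of pairs $(z,z')$, put $K_\Sigma=\iint_\Sigma k|\delta u|^2$. With $\underline n=\min\{n(z),n(z')\}$, let
\begin{gather*}
\Sigma_0=\{\underline n\le L^{-2}\},\qquad \Sigma_1=\{L^{-2}<\underline n<L^2\},\\
\Sigma_2=\{\underline n\ge L,\ z\text{ and }z'\text{ lie in different components of }\Omega\}.
\end{gather*}

\emph{Step 1: different components interact weakly.} Decompose $\Omega$ into disjoint intervals $S$ on which $d\simeq|S|$. By \eqref{max}, $\int_Sn\lesssim|S|$, so $|S\cap\{n\ge L\}|\lesssim|S|/L$. If this set is nonempty, then $\inf_S\varphi\le\frac12\sup_S\varphi$, and hence $\sup_Sn\lesssim\eta_s(u,S)$. By \eqref{eta},
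\begin{equation}\label{hardy}
K_{\Sigma_2}\lesssim\int_{\{n\ge L\}}\frac{n}{d^{\,r}}\,dz\lesssim\frac1L\sum_S|S|^{1-r}\eta_s(u,S)\lesssim\frac KL .
\end{equation}

\emph{Step 2: the splitting.} Choose $\chi_0,\chi_1,\chi_2\ge0$ on $[0,\infty)$ with $\sum\chi_i^2=1$ and $|t\chi_i'(t)|\lesssim1/\log L$, such that
\[
\chi_0=1\text{ on }[0,L^{-2}],\qquad \chi_1=1\text{ on }[L^{-1},L],\qquad \chi_2=1\text{ on }[L^2,\infty),
\]
and such that $\chi_0=0$ on $[L^{-1},\infty)$ and $\chi_2=0$ on $[0,L]$. Put
\[
v_0=\chi_0(n)u,\qquad v_1=\chi_1(n)u,\qquad \psi_I=1_I\chi_2(n),\qquad w_I=\psi_Iu,\qquad w=\sum_Iw_I .
\]
These functions are in $H^1$. Only finitely many $w_I$ are nonzero, because $\{n\ge L\}$ is a compact subset of $\Omega$. Let $(u_\iota)=(\psi_\iota u)$ consist of $v_0$, $v_1$ and the $w_I$. Since $\sum\psi_\iota^2=1$,
\[
\sum_\iota|\delta u_\iota|^2=|\delta u|^2+\Re(u(x)\bar u(y))\sum_\iota(\delta\psi_\iota)^2,
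\qquad
\sum_\iota(\delta\psi_\iota)^2\lesssim\frac{(\delta\log\varphi)^2}{\log^2L}+1_{\Sigma_2}.
\]
Integrating $k|u(x)u(y)|$ in the transverse variables gives at most $C\varphi(z)\varphi(z')|z-z'|^{-1-r}$. Moreover,
\begin{equation}\label{logmean}
\varphi(z)\varphi(z')(\delta\log\varphi)^2\le(\delta\varphi)^2\le\|u(z)-u(z')\|^2 .
\end{equation}
By \eqref{hardy} and \eqref{Ki}, we conclude that $\sum K[u_\iota]=K+o(1)K$ and $\sum K_1[u_\iota]=K_1+o(1)K$.

\emph{Step 3: regularity of $a_\lambda$.} Write $a[v]=\int_{-\infty}^z\Pi j[v]$. The cutoffs are real, so $a_\lambda=a[v_0]+a[v_1]+a[w]$. Put
\[
\mathcal N(a)=\iint\Theta(a(z)-a(z'))\frac{1+n(z)}{|z-z'|^{1+r}}dzdz' .
\]
We claim that there is a function $c(A)$, tending to zero as $A\to0$, such that
\begin{equation}\label{N}
\mathcal N(a[v])\le c(A)[v]^2\quad\text{if }\sup\|v\|\le A,\qquad\qquad \mathcal N(t\,a[w])\lesssim t^rK\quad\text{for }t>0 .
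\end{equation}
For any nonnegative increasing function $\Lambda$ of intervals,
\begin{equation}\label{carl}
\int_{\{d\le\ell\}}\Lambda(S_{z,2\ell})(1+n(z))\,dz\lesssim\int\Lambda(S_{y,3\ell})\,dy .
\end{equation}
Indeed, bound $\Lambda(S_{z,2\ell})$ by the mean of $\Lambda(S_{y,3\ell})$ over $y\in S_{z,\ell}$. Then integrate in $z$ using \eqref{max}, noting that $S_{y,2\ell}$ meets $\Omega^c$.

Let $\ell=|z-z'|$. The integral of $\Pi j[v]$ over $[z,z']$ is the integral of $j[v]$ over a possibly empty subinterval with endpoints in $\Omega^c$, plus at most two terms
\[
\frac{|I\cap[z,z']|}{|I|}\,p_I,\qquad p_I=\int_Ij[v],
\]
where $I$ contains $z$ or $z'$. The subinterval and the terms with $|I|\le\ell$ occur only if $d(z)\le\ell$, and they involve only intervals inside $S_{z,2\ell}$. We have $\Theta(\eta^{1/2}+\eta^{1/(2\nu_0)})\lesssim\eta$. By \eqref{area}, \eqref{carl} and \eqref{eta}, these terms contribute at most $c(A)[v]^2$ to $\mathcal N(a[v])$. A term with $|I|>\ell$ occurs only if $z$ lies in the concentric interval $3I$. By \eqref{max}, its contribution is at most a constant times
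\[
|I|\int_0^{|I|}\Theta\Big(\frac{\ell p_I}{|I|}\Big)\frac{d\ell}{\ell^{1+r}}\lesssim|I|^{1-r}\min\{|p_I|^2,|p_I|^r\}\le c(A)|I|^{1-r}\eta_s(v,I),
\]
where we used \eqref{area} with $\nu=s$. Summing over $I$ proves the first claim.

The derivative $g$ of $a[w]$ equals $P_1[w_I]/|I|$ on $I$ and vanishes off $\Omega$. We have $|P[w_I]|^r\le M[w_I]^{r-1}K[w_I]$, and $M[w_I]\le|I|$ by \eqref{blam}. Hence $\|g\|_r^r\lesssim K$. The pairs with $\ell<d(z)$ contribute at most $Ct^r\|g\|_r^r$ to $\mathcal N(t\,a[w])$, by \eqref{Theta2} and \eqref{blam}. For the other pairs we use \eqref{carl} with $\Lambda(S)=\Theta(t\int_S|g|)$, and then \eqref{Theta2}. This gives the same bound with $g$ replaced by its Hardy--Littlewood maximal function. Since $r>1$, the second claim follows.

\emph{Step 4: the main term.} Let $\mathcal J_a^\Sigma=\iint_\Sigma k|\delta a|\,|\Im(u(x)\bar u(y))|$. By \eqref{Theta},
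\begin{equation}\label{JS}
\mathcal J_a^\Sigma\lesssim(K_\Sigma\,\mathcal N_\Sigma)^{1/2}+\mathcal N_\Sigma,\qquad \mathcal N_\Sigma=\iint_\Sigma\Theta(\delta a)\frac{\varphi(z)\varphi(z')}{|z-z'|^{1+r}}dzdz'\le\mathcal N(a).
\end{equation}
We have $\sup\|v_0\|\le L^{-1/2}$, $\sup\|v_1\|\le L$ and $[v_i]^2\lesssim K$. So \eqref{N} and \eqref{JS} give
\[
|\mathcal J_{a[v_0]}[u]|\le o(1)K,\qquad |\mathcal J_{a[v_1]}[u]|\le C_L[v_1]K^{1/2}.
\]
Now let $a=a[w]$. The factor $1-\sum_I\psi_I(z)\psi_I(z')$ lies in $[0,1]$ and vanishes outside $\Sigma_0\cup\Sigma_1\cup\Sigma_2$. Hence
\[
\Big|\mathcal J_a[u]-\sum_I\mathcal J_a[w_I]\Big|\le2\big(\mathcal J_a^{\Sigma_0}+\mathcal J_a^{\Sigma_1}+\mathcal J_a^{\Sigma_2}\big).
\]
Since $\mathcal N_{\Sigma_0}\lesssim\mathcal N(a)/L$, the first term is $o(1)K$. Applying \eqref{JS} and \eqref{N} to $ta$ gives $t\mathcal J_a^\Sigma\lesssim K_\Sigma+t^rK$ for all $t>0$. Thus $\mathcal J_a^\Sigma\lesssim K_\Sigma^{1/q}K^{1/r}$, and the third term is $o(1)K$ by \eqref{hardy}. Finally, $a$ is affine on $I$. By \eqref{JG}, Lemma \ref{lemPG} and $M[w_I]\le|I|$,
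\[
-\mathcal J_a[w_I]=-\frac r{|I|}P_1[w_I]\,G_1[w_I]\le r\kappa B_{e_1}[w_I].
\]
Put $R_\lambda=K_{\Sigma_1}+[v_1]^2\lesssim K$. Since $q>2$, we obtain the stated bound on $-\mathcal J_{a_\lambda}$ for $L=L(\eps)$.

\emph{Step 5: summation over the levels.} We restore $\lambda$, so that $v_1=\chi_1(n/\lambda)u$. A given pair belongs to $\Sigma_1$ only for $\log\lambda$ in an interval of length $4\log L$. If $\varphi(z')\le\varphi(z)$, then
\[
\|v_1(z)-v_1(z')\|\le\chi_1(n(z)/\lambda)\,\|u(z)-u(z')\|+\varphi(z')\,|\delta\chi_1(n/\lambda)| .
\]
The function $t\mapsto\chi_1(e^t)$ belongs to $H^1(\R)$. By \eqref{logmean}, the square of the right side has $d\lambda/\lambda$-integral at most $C_L\|u(z)-u(z')\|^2$. Hence $\int_0^\infty R_\lambda\,d\lambda/\lambda\le C_LK$.
\end{proof}

\section{Blow-up theorems}

\begin{proposition}\label{propA}
(Data in the energy space) Assume $s_c\le\frac12$ and $(H_N)$. Let $u$ be an admissible solution on $\mathcal I$ with $u_0\in\mathcal K_\mu$. Then $|\mathcal I|\le C_\mu M^{s/s_c}$.
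\end{proposition}

\begin{proof}
Since $\mathcal K_\mu$ is open, we may assume that $u$ is regular. By scaling we may assume $M=1$, so that $K>K_*\gtrsim1$. Construct the multiplier \eqref{avg} in each direction $e_i$, and let $\mathcal A(t)$ be the sum of the $N$ quantities $\mathcal M_b[u(t)]$.

Fix $t$ and $\lambda$, and apply Proposition \ref{transport} in each direction. Let $\mathcal B$ be the sum of the $N$ asymmetries $\sum_\iota B_{e_i}[u_\iota]$. By Cauchy--Schwarz and $\sum K_i=K$,
\[
\mathcal B\le\sum_{i=1}^N\big((K_i+\eps K)(1+\eps)K\big)^{1/2}\le\big(N(1+N\eps)(1+\eps)\big)^{1/2}K .
\]
For small $\eps$, Proposition \ref{coer} gives $\kappa\mathcal B\le W-K-c_0K$. By Jensen's inequality, the mean of $R_\lambda^{1/q}$ with respect to the measure in \eqref{avg} is at most $C_\eps(K/\mathcal L)^{1/q}$.

Now average Lemma \ref{lemtime} in $\lambda$ and sum over the directions. The forms $\mathcal C_b$ and $\mathcal P_b$ are linear in $b$, and $\sum_i\mathcal P_{x_ie_i}=rW$. With Lemmas \ref{lemkin} and \ref{lempot} we find, for almost every $t$,
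\[
\mathcal A'\le r(K-W)+r(W-K-c_0K)+\big(2N\eps+C\lambda_1^{m-1}+C_\eps\mathcal L^{-1/q}\big)K .
\]
Choose $\eps$ and $\lambda_1$ small, and then $\mathcal L$ large. These choices depend only on the equation and $\mu$, and they give $\mathcal A'\le-c_0K$. By \eqref{blam} and Lemma \ref{lemvir}, $1+|\mathcal A|\le C_\mu K^{1/r}$. Therefore $(1+|\mathcal A|)^r\le-C_\mu\mathcal A'$, and
\[
|\mathcal I|\le C_\mu\int_\R(1+|y|)^{-r}dy<\infty. \qedhere
\]
\end{proof}

For data with a moment we localize by Gaussians. Let $\Gamma(x)=\pi^{-N/2}e^{-|x|^2}$ and $w_\zeta=\Gamma(\cdot-\zeta)^{1/2}u$ for $\zeta\in\R^N$. Then $\int|w_\zeta|^2d\zeta=\rho$ and $\int|\hat w_\zeta|^2d\zeta=\Gamma*|\hat u|^2$. Minkowski's inequality gives
\begin{equation}\label{husimi}
\int K[w_\zeta]\,d\zeta\le(K^{1/r}+CM^{1/r})^r .
\end{equation}
Put
\[
X=\int|\zeta|^qM[w_\zeta]\,d\zeta,\qquad Y=-\int\zeta\cdot P[w_\zeta]\,d\zeta .
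\]
By H\"older's inequality, the second integral converges absolutely if $X<\infty$.

\begin{lemma}\label{lemmom}
Let $q<N+2r$, and let $u$ be admissible with $|x|^{q/2}u_0\in L^2$. Then $X$ and $Y$ are finite and locally absolutely continuous, and
\[
X'=rq\int|\zeta|^{q-2}\zeta\cdot G[w_\zeta]\,d\zeta+O(X^{1/r}M^{1/q}),\qquad Y'=r(W-K).
\]
\end{lemma}

\begin{proof}
For $a\in W^{1,\infty}$ and Schwartz $b$, the integrated identities of Lemma \ref{lemvir} extend to admissible solutions, with $\mathcal C_b$ given by \eqref{Cb}. Indeed, all their terms are continuous on $H^s$.

We have $X=\int a\rho$ with $a=\Gamma*|\cdot|^q\simeq\langle x\rangle^q$, and $|\nabla a|+|\nabla^2a|\lesssim\langle x\rangle^{q-1}$. By symmetry we consider only pairs with $|y|\le|x|$. We call such a pair near if $|h|\le\frac12\langle x\rangle$, and far otherwise. For far pairs $k\lesssim\langle x\rangle^{-N-r}$. Since $q<N+2r$ and $r>1$,
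\[
\mathsf h(x,y):=1_{\{|y|\le|x|\}}\langle x\rangle^{q/2-N-r}\langle y\rangle^{1-q/2}\in L^2(\R^{2N}).
\]
Let $a_L=\min\{a,L\}$. For near pairs, $a_L(x)\simeq a_L(y)$ and $|\delta a_L|\lesssim|h|\,a_L(x)^{1/r}$. For far pairs, $k|\delta a_L|\lesssim\mathsf h\,a_L(x)^{1/2}a_L(y)^{1/2}$. Using \eqref{Theta} and \eqref{Theta2} for the near pairs, we get
\[
\iint k|\delta a_L|\,|\Im(u(x)\bar u(y))|\lesssim K+\int a_L\rho .
\]
By Gronwall's inequality $X$ is locally bounded. Fatou's lemma and dominated convergence then give $X'=\mathcal J_a[u]$.

With $\bar x=\frac{x+y}2$ we have $\Gamma(x-\zeta)^{1/2}\Gamma(y-\zeta)^{1/2}=e^{-|h|^2/4}\Gamma(\bar x-\zeta)$. We use \eqref{JG} and Fubini's theorem, which is justified by \eqref{Theta} and \eqref{Theta2}. This gives
\begin{gather*}
X'-rq\int|\zeta|^{q-2}\zeta\cdot G[w_\zeta]\,d\zeta=2\iint k\,\mathsf e(x,y)\,\Im(u(x)\bar u(y)),\\
\mathsf e=\delta a-e^{-|h|^2/4}\,h\cdot\nabla a(\bar x).
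\end{gather*}
For near pairs $|\mathsf e|\lesssim\Theta(|h|)\langle x\rangle^{q-1}$, and for far pairs $k|\mathsf e|\lesssim\mathsf h\langle x\rangle^{q/2}\langle y\rangle^{q/2-1}$. So the right side is bounded by a constant times
\[
\int\langle x\rangle^{q-1}\rho+X^{1/2}\Big(\int\langle x\rangle^{q-2}\rho\Big)^{1/2}\lesssim X^{1/r}M^{1/q}.
\]

Finally, let $\beta_L(\zeta)=\zeta\chi(\zeta/L)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $b=\Gamma*\beta_L$. Then $\mathcal M_b[u]=\int\beta_L\cdot P[w_\zeta]\,d\zeta\to-Y$ as $L\to\infty$. The matrix $\nabla b$ tends boundedly to the identity, and $|\delta\dv b|\lesssim\min\{1,|h|/L\}$. Thus the last term of \eqref{Cb} is $O(L^{-s}\sqrt{KM})$. It follows that $\mathcal C_b-\mathcal P_b\to r(K-W)$, boundedly on compact time intervals.
\end{proof}

\begin{proposition}\label{propB}
(Data with a moment) Assume $\sigma>q\kappa$, $q<N+2r$ and $(H_1)$. There is no admissible solution on $[0,\infty)$ with $u_0\in\mathcal K_\mu$ and $|x|^{q/2}u_0\in L^2$.
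\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution, and put $\eps(t)=(M/K)^{1/q}\le(M/K_*)^{1/q}$. By scaling, we may assume that $\sup_t\eps(t)$ is as small as we wish. By \eqref{husimi}, $(w_\zeta)$ is a $C\eps$-splitting, and
\begin{equation}\label{YX}
|Y|\le2X^{1/q}K^{1/r}.
\end{equation}
Let $\mathcal B\le(1+C\eps)K$ be its asymmetry for $e_\zeta=\zeta/|\zeta|$. Lemma \ref{lemmom}, Lemma \ref{lemPG} with $x_\zeta=|\zeta|$, and \eqref{YX} give
\[
YX'\le rqX(\kappa\mathcal B+C\eps K).
\]
By \eqref{gap}, $Y'\ge r\sigma(1-\mu)K$, so $Y\to\infty$. Suppose that for some $\theta\in(0,1)$ and all large $t$,
\begin{equation}\label{theta}
\kappa\mathcal B+C\eps K\le\theta(W-K).
\end{equation}
Then $(\log X)'\le q\theta(\log Y)'$ for large $t$. With \eqref{YX} this yields a constant $c>0$ such that
\begin{equation}\label{KY}
K\ge c\,Y^{r(1-\theta)}\qquad\text{for large }t .
\end{equation}

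We use this twice. First, $W-K\le C_1K$ with $C_1=\sigma+2(1+\sigma)|E|/K_*$. So Proposition \ref{coer} gives \eqref{theta} with $\theta=1-c_0/(2C_1)$. By \eqref{KY}, $K(t)\to\infty$. Consequently $\eps(t)\to0$ and $(W-K)/K\to\sigma$. Hence \eqref{theta} holds for every $\theta\in(\kappa/\sigma,1)$, and we may take $\theta<1/q$. Then $r(1-\theta)>1$ and $Y'\ge c'Y^{r(1-\theta)}$ for large $t$. This is impossible on a half-line.
\end{proof}

\medskip
\noindent{\bf The proof of Theorems \ref{th1} and \ref{th2}.}
By \eqref{K2}, $u_0\in\mathcal K_\mu$ for some $\mu<1$. If $E[u_0]\le0$, then $\mu$ may be taken arbitrarily small.

In case (i), $(H_N)$ holds in the form (a) if $E[u_0]\le0$, and in the form (b) otherwise. Proposition \ref{propA} gives the bound on the life span.

In case (ii), $(H_1)$ holds in the same way. Indeed, $8\kappa\le8\vartheta^2\le\frac{1+\vartheta}{1-\vartheta}=q-1$, so $\sigma>q\kappa\ge\kappa+8\kappa^2$. We check that $q<N+2r$ is automatic for \eqref{eq1}. Suppose that $q\ge N+2r$, and note that $\kappa$ increases with $q$. If $N=2$, then $q>4$ and $q\kappa\ge q/8\ge1-2/q>\sigma$. If $N\ge3$, then $q\ge5+\frac2{q-1}$, so $q>5.4$ and $\vartheta>\frac35$. Taking $t=1.28$ in \eqref{kappa} gives $\kappa>0.19$, and so $q\kappa>1>\sigma$. Both cases contradict $\sigma>q\kappa$. Proposition \ref{propB}, applied to $u(t)$ and to $\bar u(-t)$, now shows that the life span is bounded.

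For \eqref{eq1}, Proposition \ref{lwp} shows that the maximal solution is admissible and that its $H^s$ norm tends to infinity at both endpoints. \hfill$\Box$

\end{document}
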